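\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[shortlabels]{enumitem}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\title{Every $5d(d+1)$-connected graph far from bipartite is globally rigid\\ for all $d$-dimensional algebraic measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place generic points of a $d$-dimensional irreducible variety at the vertices of a graph, and measure an arbitrary rational function of two points along each edge. We prove that if the graph is $5d(d+1)$-connected, and cannot be made bipartite by deleting fewer than $5d(d+1)$ vertices, then these measurements determine the measurement of every pair. A $5d(d+1)$-connected bipartite graph determines every pair that crosses its bipartition. This extends the global rigidity theorem of Vill\'anyi \cite{Vil} from Euclidean distance to all algebraic pairwise measurements, with a bound that depends only on the dimension. Both quadratic bounds have the right order. The local version holds for all analytic measurements. As an application, every $15d(d+1)$-connected graph is globally rigid for every polynomial norm on $\R^d$.
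\end{abstract}

\section{Introduction}

Lov\'asz and Yemini \cite{LY} conjectured in 1982 that sufficiently highly connected graphs are rigid in $\R^d$, and Connelly, Jord\'an and Whiteley \cite{CJW} made the same conjecture for global rigidity. Vill\'anyi \cite{Vil} proved both with the optimal bound $d(d+1)$. Thus the distances measured along a highly connected graph determine all distances in a generic configuration.

Distance is only one of many pairwise measurements. Inner products give low-rank matrix completion \cite{SC}, other norms give other rigidity theories, and the image of a point in a camera gives multi-view reconstruction. A common framework for such problems was set up in \cite{CMNT}. In each of them one wants a condition on the graph which guarantees that the missing measurements are determined.

We show that one condition works for every pairwise measurement. The only additional obstruction is bipartiteness. A graph $G$ is \emph{$k$-far from bipartite} if $G-S$ is non-bipartite whenever $|S|<k$. A pair of distinct vertices is \emph{odd} if it is joined by a walk of odd length. In a connected bipartite graph these are the pairs that cross the bipartition, and in a connected non-bipartite graph every pair is odd. The remaining terms are defined in Section \ref{sec:pre}.

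\begin{theorem}\label{thm:local}
Let $G$ be a $5d(d+1)$-connected graph that is either bipartite or $5d(d+1)$-far from bipartite. Then every odd pair of $G$ is linked with respect to every $d$-dimensional rank function.
\end{theorem}

\begin{theorem}\label{thm:global}
Let $G$ be as in Theorem \ref{thm:local}, let $\mathcal X$ be an irreducible complex variety of dimension $d$, and let $g:\mathcal X\times \mathcal X\dashrightarrow\C^m$ be any rational map. Then the values of $g$ on the edges of $G$ at a generic configuration uniquely determine the value of $g$ on every odd pair.
\end{theorem}

Theorem \ref{thm:local} applies to the Jacobian of every analytic measurement. Neither theorem assumes anything about the degree of $g$, its symmetries, or the number $m$.

Earlier results of this kind rely on special properties of the measurement. The local argument of \cite{Vil} works in abstract rigidity matroids in which 1-extension preserves independence, and Garamv\"olgyi \cite{Gar} extended it to 1-extendable graph matroid families. This hypothesis fails already for inner products. For rectangular matrices of rank $d$, Garamv\"olgyi, Jackson, Jord\'an and Vill\'anyi \cite{GJJV} showed that connectivity $O(d^3)$ suffices for unique completion. For symmetric and skew-symmetric matrices they gave minimum degree conditions that are linear in the number of vertices. Global rigidity in $\ell_p$-spaces with $p$ even was studied by Sugiyama and Tanigawa \cite{ST}, and in pseudo-Euclidean spaces by Gortler and Thurston \cite{GT}. Other recent developments, such as \cite{JJV,KLM}, concern the rigidity and cofactor matroids. We know of no earlier connectivity condition that applies to an arbitrary measurement, even locally.

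We take from \cite{Vil} the idea of averaging rank contributions over a random vertex ordering. In place of cliques and 1-extensions we use \emph{saturated sets}: sets to which a new vertex can be joined without constraining the old vertices. For the global theorem we attach a field of definition to each vertex set. The step from local to global in Lemma \ref{lem:localglobal} is an algebraic version of the argument by which Tanigawa \cite{Tan} derived global rigidity from vertex-redundant rigidity.

Section \ref{sec:pre} contains the definitions and the basic properties of saturated sets. Theorems \ref{thm:local} and \ref{thm:global} are proved in Sections \ref{sec:local} and \ref{sec:global}. In Section \ref{sec:ext} we describe exactly when the hypothesis on bipartiteness can be dropped, apply this to normed spaces, and discuss sharpness. Section \ref{sec:concl} records what remains open.

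\section{Preliminaries}\label{sec:pre}

\subsection{Measurements and rank functions}

All graphs are finite and simple, and $d\geq1$. A \emph{$d$-dimensional rank function} assigns an integer $r(G)$ to every graph $G$, subject to the following conditions.
\begin{enumerate}[(R1),itemsep=0pt]
\item $r$ is invariant under isomorphism and under adding isolated vertices, and it vanishes on edgeless graphs.
\item $r$ is monotone and submodular on the edge sets of any graph.
\item Adding a new vertex of degree $j$ increases $r$ by at least $\min(j,d)$.
\item $r(G)\leq d|V(G)|$.
\end{enumerate}
A pair $\{u,v\}$ is \emph{linked} in $G$ if $r(G+uv)=r(G)$. The graph $G$ is \emph{closed} if all its linked pairs are edges.

An \emph{analytic measurement} of dimension $d$ is an analytic map $g:\mathcal X\times\mathcal X\to\R^m$, where $\mathcal X$ is a connected real analytic manifold of dimension $d$. An \emph{algebraic measurement} of dimension $d$ is a rational map as in Theorem \ref{thm:global}. In both cases put
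\[
\hat g(x,y)=(g(x,y),g(y,x)).
\]
At a configuration $p\in\mathcal X^V$, an edge $uv$ reveals $\hat g(p_u,p_v)$. Let $r_g(G)$ be the generic rank of the differential of the map $p\mapsto(\hat g(p_u,p_v))_{uv\in E(G)}$. A pair is linked for $r_g$ exactly when, at a generic configuration, every infinitesimal motion that preserves the edge measurements also preserves the measurement of that pair.

Let $a_j$ be the generic rank of the differential, with respect to $x$ alone, of
\[
(\hat g(x,y_1),\dots,\hat g(x,y_j)).
\]
We call $e=\max_j a_j$ the \emph{effective dimension} of $g$. Clearly $e\leq d$, and $e=0$ only if $g$ is constant. Our results are trivial for constant $g$, so we exclude this case.

\begin{lemma}\label{lem:model}
We have $a_j\geq\min(j,e)$, and $r_g$ is an $e$-dimensional rank function.
\end{lemma}
\begin{proof}
By symmetry and the submodularity of matrix rank, the increments $a_{j+1}-a_j$ are non-increasing. They are therefore positive until the value $e$ is reached, which gives the first assertion.

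Conditions (R1) and (R2) are immediate. Adding a vertex of degree $j$ gives a block triangular Jacobian whose new diagonal block has generic rank $a_j$. This proves (R3). The columns belonging to any one vertex have rank at most $e$, which proves (R4).
\end{proof}

For an algebraic measurement, let $K_V$ be the function field of $\mathcal X^V$, and now let $p_v\in\mathcal X(K_V)$ denote the generic point belonging to $v\in V$. For $G=(V,E)$, let $F(G)\subseteq K_V$ be the field generated over $\C$ by the coordinates of $\hat g(p_u,p_v)$, $uv\in E$. By the Jacobian criterion, $r_g(G)=\trdeg_\C F(G)$.

We say that $G$ \emph{determines} $\{u,v\}$ if the coordinates of $\hat g(p_u,p_v)$ lie in $F(G)$. This is the conclusion that we prove in Theorem \ref{thm:global}, and it gives uniqueness in the usual sense. Indeed, let $\mu$ be the edge measurement map, and write a coordinate of the measurement of $\{u,v\}$ as $A(\mu)/B(\mu)$ with polynomials $A,B$ and $B(\mu)\neq0$ in $K_V$. After clearing the denominator, this identity holds at every configuration where the measurements are defined. Hence, if $p$ lies outside a proper closed subset of $\mathcal X^V$, then \emph{every} such configuration $q$ with $\mu(q)=\mu(p)$ gives the same measurement of $\{u,v\}$ as $p$. When $\mathcal X=\C^d$, this applies to almost every real configuration.

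\subsection{Saturated sets}

Fix a $d$-dimensional rank function $r$. For $N\subseteq V(G)$, let $G*N$ be obtained from $G$ by adding a new vertex with neighbour set $N$. We call $N$ \emph{saturated} in $G$ if
\[
|N|\geq d\qquad\text{and}\qquad r(G*N)=r(G)+d.
\]
By (R3), a set with at least $d$ elements that is not saturated satisfies $r(G*N)\geq r(G)+d+1$.

\begin{lemma}\label{lem:sat}
\begin{enumerate}[(a),itemsep=0pt]
\item A saturated set remains saturated in every supergraph. Its subsets with at least $d$ elements are saturated.
\item If $N$ and $N'$ are saturated and $|N\cap N'|\geq d$, then $N\cup N'$ is saturated. In particular, every saturated set lies in a unique maximal one.
\item Let $G'$ be obtained from $G$ by joining a linked pair, or by adding a new vertex whose neighbour set is saturated. Then a subset of $V(G)$ is saturated in $G'$ if and only if it is saturated in $G$. The same holds for linked pairs in $V(G)$.
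\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from (R2) and (R3). For (b), use the same new vertex in all four graphs to obtain
\[
r(G*(N\cup N'))\leq r(G*N)+r(G*N')-r(G*(N\cap N'))=r(G)+d.
\]
In (c), the first operation increases the rank of every supergraph of $G$ by $0$, and the second increases it by exactly $d$. Apply this to $G$, to $G*N$ and to $G+uv$, and compare the ranks.
\end{proof}

\subsection{Complete bipartite subgraphs}

\begin{lemma}\label{lem:bip}
If $|N|\geq d$ and the vertices of $N$ have at least $d(d+1)$ common neighbours in $G$, then $N$ is saturated in $G$.
\end{lemma}
\begin{proof}
Put $h=d(d+1)$, and let $\rho_j$ be the rank of the complete bipartite graph with classes $N$ and a set of size $j$. By Lemma \ref{lem:sat}(a), it suffices to show that $\rho_{h+1}-\rho_h\leq d$.

The increments of $\rho_j$ are non-increasing by (R1) and (R2). Adding the vertices of $N$ last shows that $\rho_d\geq d|N|$. If $\rho_{h+1}-\rho_h\geq d+1$, then, since $h+1-d=d^2+1$,
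\[
\rho_{h+1}\geq d|N|+(d+1)(h+1-d)=d(|N|+h+1)+1.
\]
This contradicts (R4).
\end{proof}

\begin{lemma}\label{lem:link}
If $N$ is saturated in $G$ and $u$ has at least $d$ neighbours in $N$, then $\{u,v\}$ is linked for every $v\in N-u$.
\end{lemma}
\begin{proof}
The set $N-u$ is saturated. Add $d(d+1)$ new vertices joined to it. Let $G'$ be the resulting graph, and let $H$ be the complete bipartite graph formed by the new edges. Then $u\notin V(H)$, and $N-u$ is saturated in $H$ by Lemma \ref{lem:bip}.

Joining $u$ to all of $N-u$ therefore increases $r(H)$ by $d$. By (R3), this increase is already attained by $d$ edges of $G$ at $u$. So $\{u,v\}$ is linked in a subgraph of $G'$, and hence in $G'$. By Lemma \ref{lem:sat}(c), it is linked in $G$.
\end{proof}

For $C\subseteq V(G)$, let $C^*$ be the set of vertices with at least $d$ neighbours in $C$. The sets $C$ and $C^*$ may intersect or coincide.

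\begin{lemma}\label{lem:dual}
Let $G$ be closed, and let $C$ be a maximal saturated set with $|C|,|C^*|\geq(d+1)^2$. Then any two distinct vertices $u\in C$ and $v\in C^*$ are adjacent, $C^*$ is a maximal saturated set, and $C^{**}=C$.
\end{lemma}
\begin{proof}
The adjacency follows from Lemma \ref{lem:link}. Every $(d+1)$-subset of $C^*$ then has at least $d(d+1)$ common neighbours in $C$, so it is saturated by Lemma \ref{lem:bip}. Applying Lemma \ref{lem:sat}(b) to the $(d+1)$-subsets that contain a fixed $d$-subset shows that $C^*$ is saturated.

Let $D\supseteq C^*$ be saturated. Every $u\in C$ has at least $d$ neighbours in $D$, so it is adjacent to all of $D-u$. Thus every vertex of $D$ has at least $d$ neighbours in $C$, and $D=C^*$.

Finally, $C^{**}$ contains $C$, and it is saturated by the first paragraph applied to $C^*$. Hence $C^{**}=C$.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

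We prove the following statement, which leaves one vertex to spare for Section \ref{sec:global}.

\begin{proposition}\label{prop:main}
Let $r$ be a $d$-dimensional rank function, let $k=5d(d+1)-1$, and let $G_0=(V_0,E_0)$ be $k$-connected. If $G_0$ is $k$-far from bipartite, then $V_0$ is saturated. If $G_0$ is bipartite, then both colour classes are saturated.
\end{proposition}

\begin{proof}
For each maximal saturated set of $G_0$ with at least $k$ elements, add $k$ new vertices joined to that set. Then join linked pairs until the graph is closed. The resulting graph $G=(V,E)$ is $k$-connected. By Lemma \ref{lem:sat}(c), a subset of $V_0$ is saturated in $G$ if and only if it is saturated in $G_0$. From now on, saturation refers to $G$ unless we say otherwise.

Call a vertex $y$ \emph{inner} if $N_G(y)$ is saturated, and let $X$ be the set of vertices that are not inner. For an inner vertex $y$, let $C_y$ be the maximal saturated set containing $N_G(y)$. Then $|C_y|\geq k$ and $y\in C_y^*$.

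We also have $|C_y^*|\geq k$. Indeed, whether $y$ is old or new, $N_G(y)$ contains at least $k$ vertices of $V_0$. They lie in a maximal saturated set $M$ of $G_0$, and $M\subseteq C_y$ by Lemma \ref{lem:sat}(b). The $k$ vertices added for $M$ belong to $C_y^*$.

So Lemma \ref{lem:dual} applies to $C_y$. We call $C_y$ and $C_y^*$ the \emph{sides} belonging to $y$. If $D$ is a side and $z\in D$ is inner, then the saturated set $N_G(z)$ contains $D^*-z$. The maximality of $D^*$ gives
\begin{equation}\label{eq:inner}
N_G(z)\subseteq D^*\qquad\text{for every inner vertex $z$ of a side $D$.}
\end{equation}

\begin{claim}\label{cl:few}
There is an inner vertex $y$ with $|X\cap(C_y\cup C_y^*)|\leq4d(d+1)$.
\end{claim}

\begin{proof}
Suppose not. Then $X\neq\emptyset$. Put $s=2d(d+1)+1$. For every side $D$, at least one of $D$ and $D^*$ contains at least $s$ vertices of $X$.

We construct a random ordering of $V$. Place the vertices of $X$ one at a time, in a uniformly random order. After each of them, keep appending inner vertices that have at least $d$ neighbours already placed, for as long as this is possible. One vertex of $X$ together with the inner vertices appended after it forms a \emph{round}.

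For each side $D$ there is a set $P\subseteq X$ with $|P|\geq s$ and the following property: at the end of the round that places the $d$-th vertex of $P$, at least $d$ vertices of $D$ have been placed. If $|D\cap X|\geq s$, take $P=D\cap X$. Otherwise take $P=D^*\cap X$. In that case $D$ has at least $k-s+1\geq d$ inner vertices, and each of them is adjacent to all of $P$.

An inner vertex $y$ is placed, at the latest, in the round in which $d$ vertices of $C_y$ have been placed. In particular, every vertex is eventually placed. For $x\in X$, the probability that fewer than $d$ vertices of $P-x$ precede $x$ is $d/(|P-x|+1)\leq d/s$. Consequently, for every $x\in X$:
\begin{enumerate}[(i),itemsep=0pt]
\item for each side $D$, at least $d$ vertices of $D$ precede $x$ with probability at least $1-d/s$;
\item each inner vertex precedes $x$ with probability at least $1-d/s$.
\end{enumerate}

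Let $\delta(v)$ be the increase in the rank of the subgraph induced by the placed vertices at the moment when $v$ is placed. Then $\delta(v)\geq0$ and
\begin{equation}\label{eq:sum}
\sum_{v\in V}\delta(v)=r(G)\leq d|V|.
\end{equation}
If $v$ has at least $d$ earlier neighbours, then $\delta(v)\geq d$. This holds for every inner vertex. If, in addition, the set of earlier neighbours is not saturated in $G$, then it is not saturated in any subgraph, so $\delta(v)\geq d+1$. We show that $\E\,\delta(x)>d$ for every $x\in X$, which contradicts \eqref{eq:sum}.

Suppose first that $x$ has an inner neighbour $y$, and put $D=C_y^*$. Since $x\in C_y$, it is adjacent to all of $D-x$. Since $N_G(x)$ is not saturated, $x$ has a neighbour $z\notin D$. The vertex $z$ precedes $x$ with probability at least $1/2$: by symmetry if $z\in X$, and by (ii) otherwise. If $x$ is preceded both by $z$ and by $d$ vertices of $D$, then its earlier neighbours do not form a saturated set, by Lemma \ref{lem:sat}(b) and the maximality of $D$. Using (i), we get
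\[
\E\,\delta(x)\geq d\Bigl(1-\frac ds\Bigr)+\Bigl(\frac12-\frac ds\Bigr)
=d+\frac12-\frac{d(d+1)}s>d.
\]

Now suppose that $N_G(x)\subseteq X$, and let $\ell=|N_G(x)|\geq k$. At least $d$ neighbours precede $x$ with probability $1-d/(\ell+1)$. Condition on this event and on the set $D$ of the first $d$ neighbours. There is a neighbour $z\notin D$ for which $D+z$ is not saturated, since otherwise Lemma \ref{lem:sat}(b) would show that $N_G(x)$ is saturated. Choose such a $z$ as a function of $D$. Under the conditioning, the remaining neighbours and $x$ are in uniformly random order, so $z$ precedes $x$ with probability $1/2$. Therefore
\[
\E\,\delta(x)\geq\Bigl(d+\frac12\Bigr)\Bigl(1-\frac d{\ell+1}\Bigr)>d,
\]
because $\ell+1>d(2d+1)$. This proves the claim.
\end{proof}

Take $y$ as in Claim \ref{cl:few}, and write $C=C_y$ and $S=X\cap(C\cup C^*)$. Since $|S|<k$, the graph $G-S$ is connected. The set $(C\cup C^*)-S$ contains $y$, and by \eqref{eq:inner} it has no neighbour outside $C\cup C^*$. It follows that
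\[
V=C\cup C^*\qquad\text{and}\qquad |X|\leq4d(d+1).
\]
If $C=C^*$, then $V$ is saturated and we are done.

Suppose that $C\neq C^*$. Then $|C\cap C^*|<d$, so by \eqref{eq:inner} no inner vertex lies in both sides. Thus $G-X$ is bipartite, with classes $C-X$ and $C^*-X$. In particular, $G_0$ is not $k$-far from bipartite.

It remains to consider the case that $G_0$ is bipartite, with classes $A$ and $B$. As $G_0-X$ is connected, we may name the classes so that $A-X\subseteq C$ and $B-X\subseteq C^*$. Every vertex of $G_0$ has at least $k-4d(d+1)\geq d$ neighbours in $G_0-X$. Hence $B\subseteq C^*$ and $A\subseteq C^{**}=C$, and both classes are saturated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\{u,v\}$ be an odd pair. By Proposition \ref{prop:main}, the set $N_G(u)\cup\{v\}$ is saturated. Now apply Lemma \ref{lem:link}.
\end{proof}

\section{Proof of Theorem \ref{thm:global}}\label{sec:global}

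Fix an algebraic measurement $g$ of dimension $d$ and effective dimension $e$. In this section, saturation refers to the $e$-dimensional rank function $r_g$. We may assume that $\mathcal X$ is affine.

Take all vertices from one countable set, and let $\Omega$ be an algebraic closure of the union of the fields $K_V$. All fields below contain $\C$ and lie in $\Omega$, and all automorphisms of $\Omega$ fix $\C$. As the characteristic is zero, an element belongs to a field $F$ if and only if it is fixed by every automorphism over $F$.

Let $z$ be a finite tuple such that $K(z)/K$ is a regular extension. The \emph{locus} $Z$ of $z$ over $K$, that is, the smallest closed set defined over $K$ that contains $z$, is then irreducible over $\Omega$. Its dimension is $\trdeg_K K(z)$, and it is also the locus of $z$ over the algebraic closure $\overline K$. We use the following standard facts \cite[Chapter III]{Lang}. The variety $Z$ has a smallest field of definition $k(Z)$ containing $\C$, and:
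\begin{enumerate}[(D1),itemsep=0pt]
\item for $F\subseteq K$, we have $k(Z)\subseteq F$ if and only if $F(z)$ and $K$ are linearly disjoint over $F$;
\item an automorphism of $\Omega$ maps $Z$ to itself if and only if it fixes $k(Z)$ pointwise.
\end{enumerate}
We also need a consequence of (D1).
\begin{enumerate}[(D3)]
\item If $z'$ is a subtuple of $z$ with $K(z')=K(z)$, then $k(Z)(z')=k(Z)(z)$.
\end{enumerate}
Indeed, with $F=k(Z)$, the fields $F(z)$ and $K(z')$ are linearly disjoint over $F(z')$, and the second contains the first.

\begin{lemma}\label{lem:def}
In this situation, suppose that $F\subseteq K$ and $\trdeg_F F(z)=\trdeg_K K(z)$. Then $k(Z)\subseteq F(z)$.
\end{lemma}
\begin{proof}
The locus of $z$ over $\overline F$ is irreducible, contains $Z$, and has the same dimension as $Z$. It is therefore equal to $Z$. An automorphism over $F(z)$ fixes $z$ and maps $\overline F$ onto itself, so it maps $Z$ to itself. Now apply (D2).
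\end{proof}

For a finite vertex set $N$ and a vertex $w\notin N$, put
\[
z(w,N)=(\hat g(p_w,p_u))_{u\in N}.
\]
Let $V\supseteq N$ with $w\notin V$. The extension $K_{V+w}/K_V$ is regular. The locus $Z_N$ of $z(w,N)$ over $K_V$ is the closure of the image of the map $x\mapsto(\hat g(x,p_u))_{u\in N}$, so it depends on neither $w$ nor $V$. By Lemma \ref{lem:model}, it has dimension $e$ when $|N|\geq e$.

Write $k_N=k(Z_N)\subseteq K_N$. If $D\subseteq N$, then $Z_D$ is the closure of a projection of $Z_N$, so $k_D\subseteq k_N$ by (D2). We call $N$ \emph{globally saturated} in $G$ if $k_N\subseteq F(G)$. This property passes to subsets of $N$ and to supergraphs of $G$.

The next lemma says that one measurement beyond the first $e$ removes all finite ambiguity.

\begin{lemma}\label{lem:onemore}
If $D\subseteq N$, $|D|\geq e+1$ and $w\notin N$, then all coordinates of $z(w,N)$ lie in $k_N(z(w,D))$.
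\end{lemma}
\begin{proof}
Choose $D_0\subset D$ with $|D_0|=e$, and put
\[
F=K_{D_0}(z(w,D_0)),\qquad K=K_{D_0+w}.
\]
For $u\in N-D_0$, let $t_u=(p_u,\hat g(p_w,p_u))$. The field $K(t_u)=K(p_u)$ is regular of transcendence degree $d$ over $K$. The locus of $t_u$ over $K$ is the closure $\Gamma$ of the graph of $\hat g(p_w,\cdot)$, which does not depend on $u$.

Since $a_{e+1}=a_e=e$, the tuple $\hat g(p_w,p_u)$ is algebraic over $F(p_u)$. Thus $\trdeg_F F(t_u)=d$. Applying Lemma \ref{lem:def} with some $u_1\in D-D_0$ gives
\[
k(\Gamma)\subseteq F(t_{u_1})\subseteq K_N(z(w,D)).
\]
By (D3), the coordinates of $\hat g(p_w,p_u)$ lie in $k(\Gamma)(p_u)$ for every $u\in N-D_0$. Hence $K_N(z(w,N))=K_N(z(w,D))$. A second application of (D3) completes the proof.
\end{proof}

\begin{lemma}\label{lem:gsat}
Let $G=(V,E)$ be a graph.
\begin{enumerate}[(a),itemsep=0pt]
\item If $N$ and $N'$ are globally saturated and $|N\cap N'|\geq e+1$, then $N\cup N'$ is globally saturated.
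\item If $N$ is globally saturated, then $F(G*N)\cap K_V=F(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $F=F(G)$ and let $w\notin V$. For (a), put $D=N\cap N'$. By Lemma \ref{lem:onemore},
\[
F(z(w,N\cup N'))=F(z(w,D)).
\]
Since $k_D\subseteq F$, this field is linearly disjoint from $K_V$ over $F$, by (D1). The converse direction of (D1) now gives $k_{N\cup N'}\subseteq F$.

For (b), the field $F(G*N)=F(z(w,N))$ is linearly disjoint from $K_V$ over $F$. The two fields therefore intersect in $F$.
\end{proof}

\begin{lemma}\label{lem:localglobal}
If $N_G(v)$ is saturated in $G-v$, then it is globally saturated in $G$.
\end{lemma}
\begin{proof}
Put $F=F(G-v)$, $K=K_{V(G)-v}$ and $z=z(v,N_G(v))$. Then $F(z)=F(G)$. Saturation says that $\trdeg_F F(z)=e$, which is also $\trdeg_K K(z)$. Apply Lemma \ref{lem:def}.
\end{proof}

Call a graph \emph{admissible} if it satisfies the hypothesis of Theorem \ref{thm:local}.

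\begin{proposition}\label{prop:global}
Let $G=(V,E)$ be admissible. If $G$ is non-bipartite, then $V$ is globally saturated. If $G$ is bipartite, then both colour classes are globally saturated.
\end{proposition}
\begin{proof}
Let $H$ be any admissible graph and let $u\in V(H)$. Since $e\leq d$, Proposition \ref{prop:main} applies to $H-u$ and $r_g$. It shows that $N_H(u)$ is saturated in $H-u$. By Lemma \ref{lem:localglobal}, every neighbour set in an admissible graph is thus globally saturated.

Fix $v\in V$. Obtain $G'$ from $G$ by adding a set $W$ of $e+1$ new vertices, each joined to $N_G(v)$. Repeated use of Lemma \ref{lem:gsat}(b) gives
\begin{equation}\label{eq:conservative}
F(G')\cap K_V=F(G).
\end{equation}
The graph $G'$ is again admissible. Hence, for every $u\in N_G(v)$, the set $N_{G'}(u)=N_G(u)\cup W$ is globally saturated in $G'$. All these sets contain $W$, so their union is globally saturated in $G'$ by Lemma \ref{lem:gsat}(a). In particular, the set
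\[
U_v=\bigcup_{u\in N_G(v)}N_G(u)
\]
satisfies $k_{U_v}\subseteq F(G')$. Since also $k_{U_v}\subseteq K_V$, equation \eqref{eq:conservative} shows that $U_v$ is globally saturated in $G$.

We have $v\in U_v$. If $v$ and $v'$ have a common neighbour $u$, then $U_v\cap U_{v'}$ contains $N_G(u)$, which has more than $e$ elements. By Lemma \ref{lem:gsat}(a), the vertices that can be reached from a fixed vertex by walks of even length form a globally saturated set. This set is $V$ if $G$ is non-bipartite, and it is the colour class of the fixed vertex otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $\{u,v\}$ be an odd pair, and put $N=N_G(u)\cup\{v\}$. Proposition \ref{prop:global} gives $k_N\subseteq F(G)$. By Lemma \ref{lem:onemore}, the coordinates of $\hat g(p_u,p_v)$ lie in $k_N(z(u,N_G(u)))$, which is a subfield of $F(G)$.
\end{proof}

\section{Extending the results}\label{sec:ext}

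For Euclidean distance, no assumption about bipartiteness is needed \cite{Vil}. The next theorem identifies all measurements that behave in this way: it is enough to test complete bipartite graphs.

\begin{theorem}\label{thm:dichotomy}
For every algebraic measurement of dimension $d$, exactly one of the following holds.
\begin{enumerate}[(a),itemsep=0pt]
\item Every $15d(d+1)$-connected graph determines all of its vertex pairs.
\item No bipartite graph determines a pair of vertices in the same colour class.
\end{enumerate}
\end{theorem}
\begin{proof}
Large complete bipartite graphs show that (a) and (b) cannot both hold. Suppose that (b) fails. By monotonicity and symmetry, $K_{n,n}$ then determines all of its pairs for every sufficiently large $n$.

Put $\kappa=5d(d+1)$, and let $G$ be $3\kappa$-connected. If $G$ is $\kappa$-far from bipartite, we are done by Theorem \ref{thm:global}. Otherwise, choose $S$ with $|S|<\kappa$ such that $G-S$ is bipartite. This graph is $\kappa$-connected, and every vertex of $S$ has at least $\kappa$ neighbours in one of its colour classes. So $G$ has a spanning $\kappa$-connected bipartite subgraph, with classes $A$ and $B$, say. By Theorem \ref{thm:global}, $F(G)\supseteq F(K_{A,B})$.

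In a complete bipartite graph whose classes have size at least $\kappa$, both classes are globally saturated, by Proposition \ref{prop:global}. By Lemma \ref{lem:gsat}(b), enlarging either class by one vertex does not change which of the old pairs are determined. Repeating this until we reach a sufficiently large $K_{n,n}$ shows that $K_{A,B}$, and hence $G$, determines all pairs.
\end{proof}

A form $P$ on $\C^d$ is \emph{non-degenerate} if its directional derivative $\partial_aP$ is nonzero for every $a\neq0$.

\begin{theorem}\label{thm:norm}
Let $P$ be a non-degenerate form of degree $t\geq2$ on $\C^d$. For the measurement $g(x,y)=P(x-y)$, every $15d(d+1)$-connected graph determines all of its vertex pairs.
\end{theorem}
\begin{proof}
We show that alternative (b) of Theorem \ref{thm:dichotomy} fails. Let $G=K_{n,n}$ with $n$ large, and let $A$ be a colour class. By Proposition \ref{prop:global}, $k_A\subseteq F(G)$. The two coordinates of $\hat g$ agree up to sign, so we may regard $Z_A$ as the closure of the image of
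\[
\phi:\Omega^d\to\Omega^A,\qquad \phi(x)=(P(x-p_u))_{u\in A}.
\]

The translates of $P$ span the same finite-dimensional space as the partial derivatives of $P$ of all orders. For large $n$, the generic translates $P(x-p_u)$, $u\in A$, already span this space. The derivatives of order $t-1$ are linear forms. They have no common zero $a\neq0$, since such a zero would give $\partial_aP=0$. Hence they span all linear forms, and $\phi$ is an isomorphism of affine space onto $Z_A$.

For the same reason, $P(x-p_u)$ vanishes to order $t$ at $x=p_u$ and nowhere else. So $\phi(p_u)$ is the unique point of $Z_A$ at which the $u$-th coordinate function vanishes to order $t$. Every automorphism over $F(G)$ preserves $Z_A$, its coordinate functions and orders of vanishing. It therefore fixes $\phi(p_u)$. The $v$-th coordinate of this point is $P(p_u-p_v)$, which thus lies in $F(G)$ for all $u,v\in A$.
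\end{proof}

Call a norm on $\R^d$ \emph{polynomial} if some positive integer power of it is a polynomial $P$. Such a $P$ is a form of even degree. It is non-degenerate, since otherwise it would vanish on a real line. By Theorem \ref{thm:norm}, for almost every configuration in such a normed space, the edge lengths of a $15d(d+1)$-connected graph determine all pairwise distances.

The two ends of a measurement may also be objects of different kinds.

\begin{theorem}\label{thm:twosorts}
Let $\mathcal X$ and $\mathcal Y$ be irreducible complex varieties with $\dim\mathcal X+\dim\mathcal Y=d$, and let $f:\mathcal X\times\mathcal Y\dashrightarrow\C^m$ be rational. Let $G$ be a $5d(d+1)$-connected bipartite graph with classes $A$ and $B$. For generic points $x_a\in\mathcal X$, $a\in A$, and $y_b\in\mathcal Y$, $b\in B$, every value $f(x_a,y_b)$ is a rational function of the values on the edges of $G$.
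\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:global} on $\mathcal X\times\mathcal Y$ to the measurement $g((x,y),(x',y'))=f(x,y')$. Let $K_1$ be generated by the points $x_a$ and $y_b$, and let $K_2$ be generated by the points $y_a$ and $x_b$, where $a\in A$ and $b\in B$. Let $F_1\subseteq K_1$ be generated by the values $f(x_a,y_b)$, $ab\in E(G)$. Then $F(G)\subseteq F_1K_2$.

The fields $K_1$ and $K_2$ are linearly disjoint over $\C$, so $F_1K_2\cap K_1=F_1$. Every $f(x_a,y_b)$ lies in both $F(G)$ and $K_1$, and hence in $F_1$.
\end{proof}

For example, let $\mathcal X$ be the $11$-dimensional space of projective cameras, let $\mathcal Y$ be projective $3$-space, and let $f$ give the image of a point in a camera. Then any $1050$-connected visibility graph generically determines all missing image points.

Both quadratic bounds in Theorems \ref{thm:local} and \ref{thm:global} have the right order. For connectivity this follows from the examples of Lov\'asz and Yemini \cite{LY}, which for $d\geq2$ are $(d(d+1)-1)$-connected and not rigid in $\R^d$. They consist of large cliques joined by disjoint edges, and with sufficiently many cliques they are arbitrarily far from bipartite.

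For the distance from bipartiteness, take the inner product $g(x,y)=\sum_i x_iy_i$ on $\C^d$. For large $n$, the graphs $K_{n,n}$ and $K_{2n}$ have ranks $2nd-d^2$ and $2nd-\binom d2$, respectively. Add a matching of size $\binom{d+1}2-1$ inside one class of $K_{n,n}$. The resulting graph is $n$-connected and $(\binom{d+1}2-1)$-far from bipartite, but its rank is less than that of $K_{2n}$.

\section{Concluding remarks}\label{sec:concl}

\subsection{Abstract rigidity matroids}

Theorem \ref{thm:local} does not require a measurement map. It applies to any isomorphism-invariant family of abstract $d$-dimensional rigidity matroids that is compatible with taking subgraphs. In particular, it applies to Kalai's hyperconnectivity matroid \cite{Kal}. For such families, the 1-extension hypothesis of \cite{Vil,Gar} can be replaced by the assumption that the graph is far from bipartite.

\subsection{Limitations}

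We have not determined the best constant. For Euclidean distance, the bound $d(d+1)$ of \cite{Vil} is stronger than ours. For analytic measurements that are not algebraic, we prove only the local statement. For measurements of type (b) in Theorem \ref{thm:dichotomy}, a highly connected graph may be close to bipartite without being bipartite, and we do not characterise which pairs such a graph determines.

Our proofs also treat only measurements of two points at a time. We do not know an analogous condition for sparse hypergraphs, which would be needed for tensor completion or volume measurements.

\begin{thebibliography}{99}\setlength{\itemsep}{0pt}

\bibitem{CJW} R. Connelly, T. Jord\'an and W. Whiteley, Generic global rigidity of body-bar frameworks, \emph{J. Combin. Theory Ser. B} 103 (2013), 689--705.

\bibitem{CMNT} J. Cruickshank, F. Mohammadi, A. Nixon and S. Tanigawa, Identifiability of points and rigidity of hypergraphs under algebraic constraints, preprint, 2023.

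\bibitem{Gar} D. Garamv\"olgyi, Rigidity and reconstruction in matroids of highly connected graphs, preprint, 2024.

\bibitem{GJJV} D. Garamv\"olgyi, B. Jackson, T. Jord\'an and S. Vill\'anyi, Sufficient conditions for bipartite rigidity, symmetric completability and hyperconnectivity of graphs, preprint, 2025.

\bibitem{GT} S. J. Gortler and D. P. Thurston, Generic global rigidity in complex and pseudo-Euclidean spaces, in \emph{Rigidity and Symmetry}, Springer, 2014, 131--154.

\bibitem{JJV} B. Jackson, T. Jord\'an and S. Vill\'anyi, Rank contributions of vertices in rigidity matroids of clique covered graphs, arXiv:2607.26266.

\bibitem{Kal} G. Kalai, Hyperconnectivity of graphs, \emph{Graphs Combin.} 1 (1985), 65--79.

\bibitem{KLM} M. Krivelevich, A. Lew and P. Michaeli, Rigidity of expanders and pseudorandom graphs, arXiv:2608.21058.

\bibitem{Lang} S. Lang, \emph{Introduction to Algebraic Geometry}, Interscience, 1958.

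\bibitem{LY} L. Lov\'asz and Y. Yemini, On generic rigidity in the plane, \emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 91--98.

\bibitem{SC} A. Singer and M. Cucuringu, Uniqueness of low-rank matrix completion by rigidity theory, \emph{SIAM J. Matrix Anal. Appl.} 31 (2010), 1621--1641.

\bibitem{ST} T. Sugiyama and S. Tanigawa, Generic global rigidity in $\ell_p$-space and the identifiability of the $p$-Cayley--Menger varieties, preprint, 2024.

\bibitem{Tan} S. Tanigawa, Sufficient conditions for the global rigidity of graphs, \emph{J. Combin. Theory Ser. B} 113 (2015), 123--140.

\bibitem{Vil} S. Vill\'anyi, Every $d(d+1)$-connected graph is globally rigid in $\R^d$, arXiv:2312.02028.

\end{thebibliography}
\end{document}
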